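\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,bm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\s}{\bm{\mathcal{F}}}
\newcommand{\g}{\bm{\mathcal{G}}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}


\begin{document}
\title[The angle criterion for frame generators]{A short proof of the angle criterion for linear combinations of frame generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

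\begin{abstract}
A finite set $\Phi\subseteq L^2(\R^d)$ is a set of frame generators when its integer translates are a frame for their closed span. Cabrelli, Mosquera and Paternostro determined the matrices $A$ for which $A\Phi$ is a set of frame generators of the same space. Their criterion consists of a rank condition and a uniform lower bound on a Friedrichs angle. In this note we derive it from the identities of Plancherel, Parseval and Pythagoras, with no eigenvalue estimates and no structure theory of shift invariant spaces.
\end{abstract}

\maketitle

\section{Introduction}

A closed subspace of $L^2(\R^d)$ that is mapped into itself by every integer translation is called a {\it shift invariant space} (SIS). Such spaces are standard models in sampling, approximation and wavelet theory; accounts of their structure can be found in \cite{dBDVR94, RS95, Bow00}. A set $\Phi$ {\it generates} a SIS $V$ if its integer translates span a dense subspace of $V$, and it is a set of {\it frame generators} if these translates are a frame for $V$. The least possible number of generators is the {\it length} $\ell(V)$.

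From generators $\Phi=\{\phi_1,\dots,\phi_m\}$ of $V$ and a matrix $A=\{a_{ij}\}\in\C^{\ell\times m}$ one forms the set $\Psi=A\Phi$ of the functions $\psi_i=\sum_j a_{ij}\phi_j$. Bownik and Kaiblinger \cite{BK06} proved that, when $\ell(V)\le\ell\le m$, the set $\Psi$ generates $V$ for almost every $A$.

Cabrelli, Mosquera and Paternostro \cite{CMP14} asked which matrices carry frame generators to frame generators. Their answer, \cite[Theorem 4.4]{CMP14}, involves the Gramian $G_\Phi(\w)$. For almost every $\w$, the matrices $G_\Phi(\w)$ and $AG_\Phi(\w)A^*$ must have equal rank, and the Friedrichs angle between the nullspace of $A$ and the column space of $G_\Phi(\w)$ must stay above a fixed positive number.

The proof in \cite{CMP14} starts from two consequences of the theory of range functions: the spectral characterization of frames of translates, and the description of generator sets by ranks. It then estimates the smallest non-zero eigenvalue of $AG_\Phi(\w)A^*$. This takes three applications of an inequality of Antezana, Corach, Ruiz and Stojanoff \cite{ACRS05} for the smallest non-zero singular value of a product, together with the invariance of the angle under orthogonal complements. Paternostro \cite{Pat15} extended the theorem to multiplicatively invariant spaces by the same method. We know of no other proof in the literature.

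The proof given here needs none of these results. We compare the frame sums of $\Psi$ and $\Phi$ with each other. By Parseval's identity they are the integrals of $\|Ax(\w)\|^2$ and $\|x(\w)\|^2$, for one and the same vector $x(\w)$ in the column space of $G_\Phi(\w)$. Hence the frame property is preserved exactly when $A$ is uniformly bounded below on these column spaces. Since $\|Ax\|$ is comparable to the distance from $x$ to the nullspace of $A$, this one inequality expresses the rank condition and the angle condition together. The argument puts no restriction on $\ell$, and it gives a better lower bound for the angle than the one in \cite{CMP14}.

The ideas we combine are known. Testing a map of coefficients by a lower bound on the range of the analysis operator goes back to Aldroubi \cite{Ald95}. The periodization formula, and the passage from an integral inequality to a pointwise one, are basic devices of fiberization \cite{RS95, Bow00}; see also \cite[Section 4]{BI21} for operators that are bounded below. The expression of the sine of an angle as a distance is classical \cite{Deu95, ACRS05}. Our contribution is the observation that these elementary facts suffice, and we prove each of them in the form we use.

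Section \ref{preliminaries} contains the definitions and the periodization formula. Section \ref{matrix} relates the angle to the distance from a nullspace. The theorem is stated and proved in Section \ref{results}.

\section{Preliminaries}\label{preliminaries}

We write $T_kf(x)=f(x-k)$ and $Q=[-\frac12,\frac12)^d$, and we normalize the Fourier transform by $\widehat f(\xi)=\int_{\R^d}f(x)e^{-2\pi i\xi\cdot x}\,dx$. The nullspace and the range of an operator are denoted by $\Ker$ and $\Ran$, and the orthogonal projection onto a closed subspace $N$ by $P_N$.

\begin{definition}
For $\Phi=\{\phi_1,\dots,\phi_m\}\subseteq L^2(\R^d)$, let $E(\Phi)$ be the indexed family $\{T_k\phi_j\}_{k\in\Z^d,\,1\le j\le m}$ and let $S(\Phi)$ be its closed span. Put
$$
q_\Phi(f)=\sum_{j=1}^m\sum_{k\in\Z^d}|\langle f,T_k\phi_j\rangle|^2,\qquad f\in L^2(\R^d).
$$
The family $E(\Phi)$ is a {\it frame} for a closed subspace $V$ containing it, with {\it bounds} $0<\alpha\le\beta$, if $\alpha\|f\|^2\le q_\Phi(f)\le\beta\|f\|^2$ for all $f\in V$.
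\end{definition}

The {\it fiber} of $f\in L^2(\R^d)$ at $\w\in Q$ is the sequence $\{\widehat f(\w+k)\}_{k\in\Z^d}$, which lies in $\ell^2(\Z^d)$ for a.e. $\w$. We denote its complex conjugate by $u_f(\w)$.

\begin{definition}
Let $C_\Phi(\w)=\{\widehat{\phi_j}(\w+k)\}_{j,k}$ be the matrix whose $m$ rows are the fibers of $\phi_1,\dots,\phi_m$. For a.e. $\w\in Q$ it is a bounded operator from $\ell^2(\Z^d)$ to $\C^m$. The {\it Gramian} of $\Phi$ is $G_\Phi(\w)=C_\Phi(\w)C_\Phi(\w)^*$, that is,
$$
[G_\Phi(\w)]_{ij}=\sum_{k\in\Z^d}\widehat{\phi_i}(\w+k)\,\overline{\widehat{\phi_j}(\w+k)}.
$$
\end{definition}

By linearity, $C_{A\Phi}(\w)=AC_\Phi(\w)$. The only Fourier analysis we need is the following standard formula.

\begin{lemma}\label{lemma-parseval}
For every $f\in L^2(\R^d)$,
$$
q_\Phi(f)=\int_Q\|C_\Phi(\w)u_f(\w)\|^2\,d\w .
$$
\end{lemma}

\begin{proof}
The $j$-th entry of $C_\Phi u_f$ is the periodization of the integrable function $\widehat{\phi_j}\,\overline{\widehat f}$. So it lies in $L^1(Q)$, and by Plancherel's theorem its $k$-th Fourier coefficient is
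$$
\int_{\R^d}e^{-2\pi ik\cdot\xi}\,\widehat{\phi_j}(\xi)\,\overline{\widehat f(\xi)}\,d\xi=\langle T_k\phi_j,f\rangle .
$$
Apply Parseval's identity, which holds in $L^1(Q)$ if the value $+\infty$ is allowed, and sum over $j$.
\end{proof}

\section{Distance to the nullspace of a matrix}\label{matrix}

The cosine and the sine of the {\it Friedrichs angle} between subspaces $N,M\subseteq\C^m$ are
\begin{align*}
\g[N,M]&=\sup\{|\langle x,y\rangle|\colon x\in M,\ y\in N,\ \ x,y\perp M\cap N,\ \ \|x\|,\|y\|\le1\},\\
\s[N,M]&=\sqrt{1-\g[N,M]^2}.
\end{align*}
In particular $\g[N,M]=0$ when one subspace contains the other, as in \cite{CMP14}.

We use two facts from linear algebra. First, for $A\in\C^{\ell\times m}$ the quantities $\|Ax\|$ and $\dist(x,\Ker A)$ are comparable. Both vanish if $A=0$, and otherwise
\begin{equation}\label{eq-dist}
\sigma(A)\dist(x,\Ker A)\le\|Ax\|\le\|A\|\dist(x,\Ker A),\qquad x\in\C^m,
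\end{equation}
where $\sigma(A)>0$ is the minimum of $\|Ay\|$ over unit vectors $y\perp\Ker A$. To see this, replace $x$ by its component orthogonal to $\Ker A$. Second, a bounded operator $C$ from a Hilbert space to $\C^n$ satisfies
\begin{equation}\label{eq-range}
\Ran(CC^*)=\Ran C,
\end{equation}
because these subspaces of $\C^n$ have the same orthogonal complement, namely $\Ker(CC^*)=\Ker C^*$.

\begin{lemma}\label{lemma-angle}
Let $A\in\C^{\ell\times m}$, let $C$ be a bounded operator from a Hilbert space to $\C^m$, and put $G=CC^*$. For $0<\delta\le1$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\rk(AGA^*)=\rk(G)$ and $\s[\Ker A,\Ran G]\ge\delta$;
\item[(ii)] $\dist(x,\Ker A)\ge\delta\|x\|$ for all $x\in\Ran G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $N=\Ker A$ and $M=\Ran G$. By \eqref{eq-range}, $\Ran(AGA^*)=\Ran(AC)=A(M)$, so the equality of ranks means that $M\cap N=\{0\}$. Condition (ii) also forces $M\cap N=\{0\}$, so we may assume this. Then $\g[N,M]=\sup\{\|P_Nx\|\colon x\in M,\ \|x\|\le1\}$. Hence $\s[N,M]\ge\delta$ if and only if $\|P_Nx\|^2\le(1-\delta^2)\|x\|^2$ for all $x\in M$. This is (ii), since $\dist(x,N)^2=\|x\|^2-\|P_Nx\|^2$.
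\end{proof}

\section{Main results}\label{results}

The equivalence of (a) and (c) below is \cite[Theorem 4.4]{CMP14}, where it is stated for $\ell(V)\le\ell\le m$.

\begin{theorem}\label{thm-main}
Assume that $\Phi=\{\phi_1,\dots,\phi_m\}\subseteq L^2(\R^d)$ and that $E(\Phi)$ is a frame for $V=S(\Phi)$. For any $\ell\ge1$, any $A\in\C^{\ell\times m}$ and $\Psi=A\Phi$, the following are equivalent.
\begin{enumerate}
\item[(a)] $E(\Psi)$ is a frame for $V$.
\item[(b)] There is $c>0$ such that, for a.e. $\w\in Q$,
$$
\|Ax\|\ge c\|x\|\quad\text{for all }x\in\Ran G_\Phi(\w).
$$
\item[(c)] The matrix $A$ has these two properties:
\begin{enumerate}
\item[(1)] $\rk(AG_\Phi(\w)A^*)=\rk(G_\Phi(\w))$ for a.e. $\w\in Q$;
\item[(2)] for some $\delta>0$, $\s[\Ker A,\Ran G_\Phi(\w)]\ge\delta$ for a.e. $\w\in Q$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Leftrightarrow$(b). Write $C=C_\Phi$, so that $\Ran G_\Phi(\w)=\Ran C(\w)$ by \eqref{eq-range}. Lemma \ref{lemma-parseval} gives
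\begin{equation}\label{eq-sums}
q_\Phi(f)=\int_Q\|C(\w)u_f(\w)\|^2\,d\w,\qquad
q_\Psi(f)=\int_Q\|AC(\w)u_f(\w)\|^2\,d\w .
\end{equation}
Thus $q_\Psi\le\|A\|^2q_\Phi$, and the upper frame inequality for $E(\Psi)$ always holds. Since $q_\Phi(f)$ is comparable to $\|f\|^2$ on $V$, (a) holds if and only if there is $c>0$ with
\begin{equation}\label{eq-compare}
q_\Psi(f)\ge c^2q_\Phi(f)
\end{equation}
for all $f\in V$. As $E(\Phi)$ and $E(\Psi)$ lie in $V$, neither side changes when $f$ is replaced by $P_Vf$. So both sides are finite on $L^2(\R^d)$, and we may equally require \eqref{eq-compare} for all $f\in L^2(\R^d)$.

If (b) holds, \eqref{eq-compare} follows at once from \eqref{eq-sums}. Conversely, assume \eqref{eq-compare}. Fix $v\in\ell^2(\Z^d)$ and consider the measurable set
$$
B_v=\{\w\in Q\colon \|AC(\w)v\|<c\|C(\w)v\|\}.
$$
Define $f\in L^2(\R^d)$ by $\widehat f(\w+k)=\chi_{B_v}(\w)\overline{v_k}$ for $\w\in Q$ and $k\in\Z^d$, so that $u_f=\chi_{B_v}v$. If $B_v$ had positive measure, \eqref{eq-sums} would give $q_\Psi(f)<c^2q_\Phi(f)$. So $B_v$ is a null set. Discard the sets $B_v$ for $v$ in a countable dense subset of $\ell^2(\Z^d)$. By continuity in $v$, for a.e. $\w$ we then have $\|AC(\w)v\|\ge c\|C(\w)v\|$ for all $v\in\ell^2(\Z^d)$. This is (b), with the same $c$.

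(b)$\Leftrightarrow$(c). The quantities $\|Ax\|$ and $\dist(x,\Ker A)$ are comparable, with constants depending only on $A$. So (b) holds if and only if there is $\delta\in(0,1]$ such that, for a.e. $\w\in Q$,
\begin{equation}\label{eq-far}
\dist(x,\Ker A)\ge\delta\|x\|\quad\text{for all }x\in\Ran G_\Phi(\w).
\end{equation}
By Lemma \ref{lemma-angle}, applied at each such $\w$, this is (c).
\end{proof}

\begin{remark}
In \cite{CMP14} condition (1) is written $A\in\mathcal R$, and $\mathcal R$ is also described there as the set of matrices with $S(\Psi)=V$. The theorem holds with this reading too. Since (a) implies $S(\Psi)=V$, we only need to see that $S(\Psi)=V$ implies (1). Write $\phi_j$ as an $L^2$ limit of finite linear combinations $f_n$ of $E(\Psi)$. The fiber of $f_n$ at $\w$ lies in the finite dimensional span of the rows of $AC_\Phi(\w)$. By Plancherel's theorem, along a subsequence these fibers converge in $\ell^2(\Z^d)$, for a.e. $\w$, to the $j$-th row of $C_\Phi(\w)$. Hence $AC_\Phi(\w)$ and $C_\Phi(\w)$ have the same row space, and so the same rank. Now \eqref{eq-range} gives (1).
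\end{remark}

Keeping track of the constants shows that the best lower frame bound of $E(\Psi)$ is comparable to the square of the smallest sine.

\begin{corollary}\label{cor-bounds}
In Theorem \ref{thm-main}, let $V\ne\{0\}$, let $\alpha\le\beta$ be frame bounds for $E(\Phi)$, and assume {\rm(1)}. Put
$$
\delta_0=\essinf_{\w\in Q}\s[\Ker A,\Ran G_\Phi(\w)],\qquad
\alpha'=\inf\{q_\Psi(f)\colon f\in V,\ \|f\|=1\}.
$$
Then $\alpha\,\sigma(A)^2\delta_0^2\le\alpha'\le\beta\,\|A\|^2\delta_0^2$.
\end{corollary}

\begin{proof}
The hypotheses force $A\neq0$. If $\delta_0>0$, Lemma \ref{lemma-angle} and \eqref{eq-dist} give (b), hence \eqref{eq-compare}, with $c=\sigma(A)\delta_0$. This proves the first inequality. If $\alpha'>0$, then \eqref{eq-compare}, hence (b), holds with $c=\sqrt{\alpha'/\beta}\le\|A\|$. By \eqref{eq-dist} we get \eqref{eq-far} with $\delta=c/\|A\|$, and Lemma \ref{lemma-angle} gives $\delta_0\ge c/\|A\|$.
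\end{proof}

The first inequality appears in the proof of \cite[Theorem 4.4]{CMP14}. The second is obtained there with $\delta_0$ in place of $\delta_0^2$. Both inequalities of Corollary \ref{cor-bounds} are equalities when $\alpha=\beta$ and the rows of $A$ are orthonormal.

Finally, we recover the analytic form of the criterion, \cite[Theorem 4.7]{CMP14}. Here ${}^\dagger$ denotes the Moore--Penrose pseudoinverse.

\begin{corollary}
Under the hypotheses of Theorem \ref{thm-main}, $E(\Psi)$ is a frame for $V$ if and only if
$$
\esssup_{\w\in Q}\|(I_m-A^\dagger A)\,G_\Phi(\w)G_\Phi(\w)^\dagger\|<1 .
$$
If this holds, $V\neq\{0\}$ and $\ell=\ell(V)$, then $AA^*$ is invertible and $A^\dagger=A^*(AA^*)^{-1}$.
\end{corollary}

\begin{proof}
The matrix inside the norm is $P_{\Ker A}P_{\Ran G_\Phi(\w)}$. By Pythagoras' theorem, \eqref{eq-far} says exactly that its norm is at most $\sqrt{1-\delta^2}$. This proves the equivalence. If $\Psi$ generates $V\ne\{0\}$ and $\ell=\ell(V)$, then $\psi_1,\dots,\psi_\ell$ are linearly independent, since otherwise one of them could be omitted. So the rows of $A$ are linearly independent, and the last assertion follows.
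\end{proof}

\end{document}
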